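\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hmargin=2.7cm,vmargin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\h{\hslash}
\def\fH{\mathfrak{H}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\Hf{\hat H_{\mathrm f}}
\def\dG{\mathrm{d}\Gamma}
\def\dd{\,\mathrm{d}}
\def\Ree{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}
\def\wto{\rightsquigarrow}

\begin{document}

\title[A short derivation of CED from QED]{A short derivation of classical electrodynamics of extended charges from QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives short proofs of two theorems of Ammari, Falconi and Hiroshima, in their full generality:
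\begin{itemize}
\item The Newton--Maxwell equation with rough charge distributions has a global flow. This flow is shown to be continuous.
\item In the limit $\h\to0$, the Pauli--Fierz dynamics transports Wigner measures along this flow.
\end{itemize}
Both proofs rest on conservation of energy, used in a phase space with a weaker norm. They require neither photon number estimates nor the probabilistic representation of solutions to Liouville equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rigid charges coupled to their radiation field are described classically by the Newton--Maxwell equation, and quantum mechanically by the Pauli--Fierz Hamiltonian \cite{Spohn}. Bohr's correspondence principle predicts that the first description emerges from the second as $\h\to0$. Knowles \cite{Knowles} proved this for coherent states. Ammari, Falconi and Hiroshima \cite{AFH} proved it for general states and rough charge distributions, using the Wigner measures of Ammari and Nier \cite{AN08,AN11}. Farhat \cite{Farhat} adapted their method to the Nelson model. More recently, Jougla and Leopold \cite{JL} found a direct Gr\"onwall argument which gives a rate. It applies to states concentrated near one phase space point and to mixtures of coherent states, and it takes the classical flow from \cite{AFH}.

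The proof of the general result in \cite{AFH} has two heavy components. The first is a series of operator estimates, uniform in $\h$, which propagate the photon number, a higher moment of the photon momentum, and the particle positions. The second is the representation of solutions to a Liouville equation by measures on a path space \cite{AL}, an infinite dimensional form of the superposition principle \cite[Chapter 8]{AGS}. The classical flow is itself constructed from the quantum dynamics through these two steps.

\medskip

The purpose of this paper is to prove the same theorems without either component. We keep from \cite{AN11,AFH} the plan of truncating the states and passing to the limit in a Duhamel formula. Three observations then shorten the argument.

First, we measure the field with the weight $\min(1,|k|)$. This norm is controlled by the energy, and the nonlinearity is Lipschitz for it as soon as \emph{one} of the two points compared is regular. The estimate is a variant of the one behind uniqueness in \cite[Section 2]{AFH}. It yields the classical flow by Kato's device of contracting in a weak norm on a ball of a strong norm \cite{Kato}.

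Second, Weyl operators almost preserve spectral localization in energy. For localized states, this one fact bounds the momenta and the field on the support of the Wigner measures, and justifies the limit in the Duhamel formula. A support property for states localized in the number of particles is in \cite{AN11}. Wigner measures under energy bounds alone were studied by Falconi \cite{Falconi}.

Third, the Lipschitz estimate prevents the mass of a positive solution of the Liouville equation from leaving a union of thin tubes around regular trajectories. One explicit test function shows this, in the manner of domain of dependence and weak--strong uniqueness arguments (see, \emph{e.g.}, \cite{BDS}). The solution is then identified with no information on its regularity at later times, so no regularity has to be propagated at the quantum level.

\medskip

The results are stated below. Sections~\ref{sec.NM} and~\ref{sec.PF} contain the classical and quantum estimates, Section~\ref{sec.CH} derives the characteristic equation, and Section~\ref{sec.proof} proves the theorems. Appendix~\ref{appA} gives the tube argument, and Appendix~\ref{appB} proves two general facts on Wigner measures. Besides elementary Fock space identities, only textbook results are used, chiefly the theorems of L\'evy and of Minlos--Sazonov on characteristic functions.

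\bigskip
\noindent{\bf Notations and main results:}
Scalar products are antilinear on the left, and $\mu(S)$ stands for $\int S\dd\mu$. Constants never depend on $\h\in(0,1)$.

\subsubsection*{Newton--Maxwell equation:}
Consider $n$ particles in $\R^d$, $d\ge3$. Put $\omega(k)=|k|$ and
\[
\fH^s=L^2\big(\R^d,(1+\omega^2)^s\dd k;\C^{d-1}\big),\qquad X^s=\R^{dn}\times\R^{dn}\times\fH^s .
\]
Points of $X^s$ are written $u=(p,q,\alpha)$. The coordinates of $p$ and $q$ are labelled by pairs $j=(l,\nu)$, where $l$ is a particle and $\nu$ a direction. This particle has mass $m_j>0$, position $q_{(l)}\in\R^d$ and form factor $\chi_l$. Let $(\epsilon_\lambda(k))_{\lambda=1,\dots,d-1}$ be a measurable orthonormal basis of $k^\perp$, and define
\[
g_j(q)_\lambda(k)=\frac{\chi_l(k)\,\epsilon^\nu_\lambda(k)}{\sqrt{2|k|}}\,e^{-2\pi i k\cdot q_{(l)}},\qquad
A_j(u)=2\Ree\langle g_j(q),\alpha\rangle,\qquad v_j(u)=\frac{p_j-A_j(u)}{m_j}.
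\]
The Newton--Maxwell equation with potential $V$ is
\begin{equation}\label{eq:NM}
\dot u=(0,0,-i\omega\alpha)+F(u),\qquad
F(u)=\Big(\sum_j v_j\nabla_qA_j-\nabla V,\;\; v,\;\; i\sum_jv_j\,g_j(q)\Big).
\end{equation}
Its energy is $H(u)=\sum_j\frac{m_j}2v_j^2+V(q)+\|\omega^{1/2}\alpha\|^2$.

\subsubsection*{Pauli--Fierz Hamiltonian:}
On $\mathscr H=L^2(\R^{dn})\otimes\Gamma_{\rm s}(\fH^0)$ let $\hat q=x$ and $\hat p=-i\h\nabla_x$. The field operators are scaled so that $[\hat a(f),\hat a^*(f')]=\h\langle f,f'\rangle$. Write
\[
\hat\phi(f)=\hat a(f)+\hat a^*(f),\qquad
\dG(\kappa)=\sum_\lambda\int\kappa(k)\,\hat a_\lambda^*(k)\hat a_\lambda(k)\dd k,
\]
and $\hat N=\dG(1)$, $\Hf=\dG(\omega)$. With $\hat v_j=m_j^{-1}\big(\hat p_j-\hat\phi(g_j(\hat q))\big)$, the Pauli--Fierz Hamiltonian $\hat H$ and the free Hamiltonian $\hat H^0$ are given by
\[
\hat H=\hat K+\Hf,\qquad \hat K=\sum_j\frac{m_j}2\,\hat v_j^2+V(\hat q),\qquad
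\hat H^0=\sum_j\frac{\hat p_j^2}{2m_j}+\Hf .
\]
For a density matrix $\varrho_\h$ we set $\varrho_\h(t)=e^{-it\hat H/\h}\varrho_\h\, e^{it\hat H/\h}$, and for a vector $\psi(t)=e^{-it\hat H/\h}\psi$.

\subsubsection*{Wigner measures:}
For $\xi=(\eta,\zeta,f)\in X^0$ put
\begin{align*}
\ell_\xi(u)&=\eta\cdot p+\zeta\cdot q+\Ree\langle f,\alpha\rangle, & e_\xi&=e^{i\ell_\xi},\\
\hat\ell_\xi&=\eta\cdot\hat p+\zeta\cdot\hat q+\tfrac12\hat\phi(f), & W(\xi)&=e^{i\hat\ell_\xi}.
\end{align*}
The Weyl operators $W(\xi)$ are strongly continuous in $\xi$. They satisfy
\begin{equation}\label{eq:weyl}
W(\xi)W(\xi')=e^{i\h\,\varsigma(\xi,\xi')}\,W(\xi+\xi'),
\end{equation}
where $\varsigma$ is a real bilinear form independent of $\h$. Up to the rescaling $\xi\mapsto2\pi\xi$, the next definition is that of \cite{AFH}.

\begin{defn}[Wigner measures]
Density matrices $\varrho_\h$ \emph{converge} to a Borel probability measure $\mu$ on $X^0$, along a sequence $\h\to0$, if $\Tr[\varrho_\h W(\xi)]\to\mu(e_\xi)$ for every $\xi\in X^0$. The set of all such limits of a family $(\varrho_\h)_{\h\in(0,1)}$ is denoted by $\mathcal M(\varrho_\h)$.
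\end{defn}

\subsubsection*{Main results:}
Throughout the paper $\sigma\in[\frac12,1]$ is fixed, and we assume that for $l=1,\dots,n$
\begin{equation}\label{eq:A}\tag{$A$}
V\in\mathscr C_b^2(\R^{dn},\R),\qquad \omega^{-1}\chi_l\in L^2(\R^d),\qquad \omega^{\frac32-\sigma}\chi_l\in L^2(\R^d).
\end{equation}
The following two statements are the main theorems of \cite{AFH}, except that the flow is only shown there to be Borel measurable.

\begin{thm}[Global flow]\label{thm:1}
For every $u_0\in X^\sigma$, equation \eqref{eq:NM} has a unique solution $u\in\mathscr C(\R,X^\sigma)\cap\mathscr C^1(\R,X^{\sigma-1})$ with $u(0)=u_0$. The maps $\Phi_t:u_0\mapsto u(t)$ are continuous on $X^\sigma$.
\end{thm}

\begin{thm}[Classical limit]\label{thm:2}
Let $\delta\in(0,1]$, and let $(\varrho_\h)_{\h\in(0,1)}$ be density matrices for which
\begin{equation}\label{eq:S}\tag{$S$}
\Tr\big[\varrho_\h(\hat H^0+1)^\delta\big],\qquad \Tr\big[\varrho_\h(\hat N+\hat q^2+1)^\delta\big],\qquad \Tr\big[\varrho_\h\,\dG(\omega^{2\sigma})\big]
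\end{equation}
are bounded uniformly in $\h$. Then $\mathcal M(\varrho_\h)$ is not empty, its elements are carried by $X^\sigma$, and for all $t\in\R$
\[
\mathcal M\big(\varrho_\h(t)\big)=\big\{(\Phi_t)_\sharp\mu_0:\ \mu_0\in\mathcal M(\varrho_\h)\big\}.
\]
In particular, if $\mathcal M(\varrho_\h)=\{\mu_0\}$, then the only Wigner measure at time $t$ is the probability measure $(\Phi_t)_\sharp\mu_0$ on $X^\sigma$.
\end{thm}

Theorem~\ref{thm:2} will follow from a statement in which regularity is required only of the limit measure.

\begin{thm}\label{thm:3}
Suppose that, along a sequence $\h\to0$, the density matrices $\varrho_\h$ converge to $\mu_0$, that $\mu_0(X^\sigma)=1$, and that
\begin{equation}\label{eq:tight}
\lim_{E\to\infty}\limsup_{\h\to0}\Tr\big[\varrho_\h\mathbf 1_{(E,\infty)}(\hat H)\big]=0 .
\end{equation}
Then $\varrho_\h(t)$ converges to $(\Phi_t)_\sharp\mu_0$ along the same sequence, for every $t\in\R$.
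\end{thm}

\begin{remark}
Theorem~\ref{thm:3} covers states excluded by \eqref{eq:S}. For $\sigma>\frac12$, an example is given by coherent states centered at $u_0+(0,0,\beta_\h)$, where $u_0\in X^\sigma$, $\|\omega^{1/2}\beta_\h\|=1$, and the support of $\beta_\h$ escapes to infinity.
\end{remark}

\section{Newton--Maxwell equation}\label{sec.NM}

Let $w=\min(1,\omega)$. Denote by $\fH_\pm$ the mutually dual spaces with norms $\|f\|_\pm=\|w^{\mp1/2}f\|_{L^2}$, and set
\[
Y=\R^{dn}\times\R^{dn}\times\fH_-,\qquad B_R=\{u\in Y:\ |p|^2+\|\alpha\|_-^2\le R^2\}.
\]
For $s\geq0$ we have $\|u\|_Y\le\|u\|_{X^s}$, and the closed balls of $X^s$ are closed in $Y$ by Fatou's lemma. Hence Borel measures on $X^s$ are the same as Borel measures on $Y$ carried by $X^s$.

By \eqref{eq:A}, $\omega^s\chi_l\in L^2$ for $-1\le s\le\frac32-\sigma$, a range which contains $[-1,\frac12]$. Dominated convergence and the bound $|e^{ix}-1|\le|x|$ therefore give:
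\begin{itemize}
\item[(G1)] $g_j:\R^{dn}\to\fH^1$ is bounded and continuous.
\item[(G2)] $g_j:\R^{dn}\to\fH_+$ is $\mathscr C^1$, and $g_j$, $\nabla g_j$ are bounded and uniformly continuous in $\fH_+$.
\item[(G3)] $\nabla g_j$ is Lipschitz with values in $\fH^{-\sigma}$.
\end{itemize}
In particular $A_j$, $v_j$ and $F$ are defined on all of $Y$.

\begin{lemma}\label{lem:F}
The map $F:Y\to X^1$ is continuous. If $u\in B_R$ and $\|u'\|_{X^\sigma}\le R$, then
\[
\|F(u)\|_{X^1}\le C_R,\qquad \|F(u)-F(u')\|_Y\le C_R\|u-u'\|_Y .
\]
\end{lemma}

\begin{proof}
The components of $F$ are sums of products of $v_j$, $\nabla_qA_j$, $g_j$ and $\nabla V$. By (G1) and (G2), these factors are continuous on $Y$ and bounded on $B_R$. By (G2) and \eqref{eq:A}, the factors $v_j$, $\nabla V$ and $g_j$ are Lipschitz on $B_R$, the last one with values in $\fH_+\subset\fH_-$. For the remaining factor, (G2) and (G3) give
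\[
|\nabla_qA_j(u)-\nabla_qA_j(u')|\le2\|\nabla g_j(q)\|_+\|\alpha-\alpha'\|_-+C|q-q'|\,\|\alpha'\|_{\fH^\sigma}.\qedhere
\]
\end{proof}

The free field flow $U_t(p,q,\alpha)=(p,q,e^{-it\omega}\alpha)$ is a strongly continuous group of isometries of $Y$ and of each $X^s$, and it preserves $B_R$. So
\[
\vartheta(t,y)=U_{-t}F(U_ty)
\]
is continuous from $\R\times Y$ to $X^1$ and obeys the bounds of Lemma~\ref{lem:F}, uniformly in $t$. On an interval $I\ni0$, a curve $u$ is a solution of \eqref{eq:NM} in $\mathscr C(I,X^\sigma)\cap\mathscr C^1(I,X^{\sigma-1})$ with $u(0)=u_0$ if and only if $y(t)=U_{-t}u(t)$ belongs to $\mathscr C(I,X^\sigma)$ and
\begin{equation}\label{eq:int}
y(t)=u_0+\int_0^t\vartheta(s,y(s))\dd s .
\end{equation}
In that case $y\in\mathscr C^1(I,X^\sigma)$.

\begin{lemma}\label{lem:energy}
Such a solution conserves $H$. If $\|u_0\|_{X^\sigma}\le R$, then $\|u(t)\|_{X^\sigma}\le R+C'_R|t|$ on $I$.
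\end{lemma}

\begin{proof}
Put $J=\sum_jv_jg_j(q)$. The curve $e^{it\omega}\alpha$ is $\mathscr C^1$ in $\fH^{1/2}$ with derivative $ie^{it\omega}J$. The curve $e^{it\omega}g_j(q)$ is $\mathscr C^1$ in $\fH^0$ by (G1) and (G2). Hence
\[
\frac{\rm d}{{\rm d}t}\|\omega^{1/2}\alpha\|^2=2\Ree\langle i\omega J,\alpha\rangle,\qquad
\dot A_j=v\cdot\nabla_qA_j+2\Ree\langle i\omega g_j,\alpha\rangle+2\Ree\langle g_j,iJ\rangle .
\]
The derivative of the kinetic energy is $\sum_jv_j(\dot p_j-\dot A_j)$. The terms containing $\nabla_qA$ cancel and $\Ree\langle J,iJ\rangle=0$, which leaves $-v\cdot\nabla V-2\Ree\langle i\omega J,\alpha\rangle$. So $H$ is conserved.

The energy is bounded on bounded subsets of $X^\sigma$. It controls $|v|$ and $\|\alpha\|_-$, hence also $|p|$. Thus $y$ stays in a set $B_{R'}$ with $R'$ depending only on $R$. The bound now follows from \eqref{eq:int} and Lemma~\ref{lem:F}.
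\end{proof}

\section{Pauli--Fierz Hamiltonians}\label{sec.PF}

Adding a constant to $V$, we assume $V\ge1$. A density matrix $\sum_m\lambda_m|\psi_m\rangle\langle\psi_m|$ has the same expectations as the unit vector $(\sqrt{\lambda_m}\,\psi_m)_m$ of $\mathscr H\otimes\ell^2$, with operators acting on the first factor. From now on we work with vectors of this space.

\subsection{Uniform estimates}

Recall that $\|\hat a(f)\psi\|\le\|\omega^{-1/2}f\|\,\|\Hf^{1/2}\psi\|$ and $\|\hat a^*(f)\psi\|^2=\|\hat a(f)\psi\|^2+\h\|f\|^2\|\psi\|^2$. Applying this at each $x\in\R^{dn}$, we get for every bounded continuous $g:\R^{dn}\to\fH_+$
\begin{equation}\label{eq:field}
\|\hat\phi(g(\hat q))\psi\|^2\le4\int\|g(x)\|_+^2\;\|(\Hf+1)^{1/2}\psi(x)\|^2\dd x .
\end{equation}
Let $Q$ be the form domain of $\hat H^0$, and put
\[
\|\psi\|_Q^2=\sum_j\frac{m_j}2\|\hat v_j\psi\|^2+\|(V(\hat q)+\Hf)^{1/2}\psi\|^2 .
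\]
By \eqref{eq:field}, $\|(\hat p_j-m_j\hat v_j)\psi\|\le C\|(\Hf+1)^{1/2}\psi\|$. Therefore
\begin{equation}\label{eq:equiv}
C^{-1}\|(\hat H^0+1)^{1/2}\psi\|\le\|\psi\|_Q\le C\|(\hat H^0+1)^{1/2}\psi\| .
\end{equation}
So $\|\cdot\|_Q^2$ is a closed form, and $\hat H\ge1$ is defined as the associated operator. It extends the Pauli--Fierz operator on $D(\hat H^0)$ used in \cite{AFH}. The latter is self-adjoint \cite{Hiroshima,HH}, so the two coincide. We need only the form: $\hat H$, $\hat K$ and $\Hf$ are regarded as bounded maps from $Q$ to its dual $Q^*$.

Call $f\in\fH^0$ a \emph{test function} if it vanishes outside a compact subset of $\R^d\setminus\{0\}$. Let $\cD$ be the space of all $\xi=(\eta,\zeta,f)$ with $f$ a test function. It is invariant under $U_t$, and it is dense in $X^0$ and in the dual of $Y$. Let $\cT$ be the algebra of finite sums $b=\sum c_me_{\xi_m}$ with $\xi_m\in\cD$, and put $\hat b=\sum c_mW(\xi_m)$.

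For $\xi\in\cD$, the conjugation $W(\xi)^*(\,\cdot\,)W(\xi)$ translates $(\hat p,\hat q,\hat a)$ by $\h(\zeta,-\eta,\frac i2f)$. Hence $W(\xi)$ is bounded on $Q$ and on $Q^*$, and
\begin{gather}
m_j[\hat v_j,W(\xi)]=\h W(\xi)D_j(\xi),\qquad [V(\hat q),W(\xi)]=\h W(\xi)D_0(\xi),\notag\\
W(\xi)^*\Hf W(\xi)=\Hf+\tfrac\h2\hat\phi(i\omega f)+\tfrac{\h^2}4\|\omega^{1/2}f\|^2,\label{eq:Hf}
\end{gather}
where
\begin{equation}\label{eq:D}
\begin{aligned}
D_j(\xi)&=\zeta_j+\hat\phi\Big(\frac{g_j(\hat q)-g_j(\hat q-\h\eta)}\h\Big)+\Ree\langle f,ig_j(\hat q-\h\eta)\rangle,\\
D_0(\xi)&=\frac{V(\hat q-\h\eta)-V(\hat q)}\h .
\end{aligned}
\end{equation}
By the Leibniz rule, for $\varphi,\psi\in Q$,
\begin{multline}\label{eq:comm}
\frac1\h\langle\varphi,[\hat K,W(\xi)]\psi\rangle=\langle\varphi,W(\xi)D_0(\xi)\psi\rangle\\
+\frac12\sum_j\Big(\langle\hat v_j\varphi,W(\xi)D_j(\xi)\psi\rangle-\langle D_j(-\xi)\varphi,W(\xi)\hat v_j\psi\rangle\Big).
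\end{multline}

\begin{lemma}\label{lem:comm}
For $\xi\in\cD$, $b\in\cT$ and $\varphi,\psi\in Q$,
\[
|\langle\varphi,[\hat K,W(\xi)]\psi\rangle|\le C\h\|\xi\|_{X^0}\|\varphi\|_Q\|\psi\|_Q,\qquad
|\langle\varphi,[\hat H,\hat b]\psi\rangle|\le C_b\,\h\|\varphi\|_Q\|\psi\|_Q .
\]
\end{lemma}

\begin{proof}
By (G2) and \eqref{eq:field}, each operator $D$ in \eqref{eq:D} satisfies $\|D\psi\|\le C\|\xi\|_{X^0}\|\psi\|_Q$. This and \eqref{eq:comm} give the first bound. The second follows from the first and \eqref{eq:Hf}, since $\omega f\in\fH_+$.
\end{proof}

\subsection{Energy localization}

We say that $\psi$ has \emph{energy at most $E$} if $\|\psi\|\le1$ and $\psi=\mathbf 1_{[1,E]}(\hat H)\psi$. This property is preserved by the dynamics, and it implies $\|\psi\|_Q^2\le E$.

\begin{lemma}\label{lem:loc}
Let $b\in\cT$. As $\h\to0$:
\begin{itemize}
\item[(i)] $\|[\theta(\hat H),\hat b]\|\to0$ for every continuous $\theta$ on $[1,\infty)$ with a finite limit at infinity.
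\item[(ii)] If $\psi_\h$ has energy at most $E$, then $\|\hat b\psi_\h\|_Q^2\le E\|\hat b\psi_\h\|^2+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comm}, $[\hat H^{-1},\hat b]=-\hat H^{-1}[\hat H,\hat b]\hat H^{-1}$ has norm $O(\h)$. Since $\theta(\lambda)$ is a uniform limit of polynomials in $1/\lambda$, this proves (i).

For (ii), take $\theta(\lambda)=\min(\lambda,E)$ and $\varphi=\hat b\psi_\h$. Then $\hat H\psi_\h=\theta(\hat H)\psi_\h$, so (i) and Lemma~\ref{lem:comm} give
\[
\|\varphi\|_Q^2=\langle\varphi,\hat b\,\theta(\hat H)\psi_\h\rangle+\langle\varphi,[\hat H,\hat b]\psi_\h\rangle\le E\|\varphi\|^2+o(1)+O(\h)\|\varphi\|_Q .
\]
Thus $\|\varphi\|_Q$ is bounded, and the last term is $o(1)$.
\end{proof}

\section{Derivation of the characteristic equation}\label{sec.CH}

From here on, $\h$ runs through a sequence tending to $0$. For vectors with $\|\psi_\h\|\le1$ and a finite positive Borel measure $\mu$ on $Y$, write
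\[
\psi_\h\wto\mu\qquad\text{if}\qquad\langle\psi_\h,W(\xi)\psi_\h\rangle\to\mu(e_\xi)\quad\text{for all }\xi\in\cD .
\]
Put also $\Delta(\psi,\xi)=\|(W(\xi)-1)\psi\|$. Three elementary facts will be used.
\begin{itemize}
\item[(W1)] A complex measure on $Y$ is determined by its integrals against $\cT$. Hence $\cT$ is dense in $L^2(\mu)$ for every finite $\mu$. Density in $L^2(\mu+\mu')$ shows that if $\mu'(|b|^2)\le\mu(|b|^2)$ for all $b\in\cT$, then $\mu'\le\mu$.
\item[(W2)] If $\psi_\h\wto\mu$, then $\langle\hat b\psi_\h,\hat c\psi_\h\rangle\to\mu(\bar bc)$ for $b,c\in\cT$, by \eqref{eq:weyl}.
\item[(W3)] By \eqref{eq:weyl}, $|\langle\psi_\h,(W(\xi)-W(\xi'))\psi_\h\rangle|\le\Delta(\psi_\h,\xi-\xi')+o(1)$. Suppose that $\limsup_\h\Delta(\psi_\h,\xi)\to0$ as $\xi\to0$ in some normed space of $\xi$'s. If $\langle\psi_\h,W(\cdot)\psi_\h\rangle$ converges on a dense subset of that space, then it converges on the whole space, and the limit is uniformly continuous.
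\end{itemize}

\subsection{Duhamel's formula}

\begin{lemma}\label{lem:duh}
Let $\psi$ have energy at most $E$, and put $G_\h(t,\xi)=\langle\psi(t),W(U_t\xi)\psi(t)\rangle$. For $\xi\in\cD$,
\begin{equation}\label{eq:duh}
G_\h(t,\xi)=G_\h(0,\xi)+\frac i\h\int_0^t\langle\psi(s),[\hat K,W(U_s\xi)]\psi(s)\rangle\dd s .
\end{equation}
For all $\xi\in X^0$,
\begin{align}
|G_\h(t,\xi)-G_\h(s,\xi)|&\le CE\,|t-s|\,\|\xi\|_{X^0},\label{eq:lip}\\
\Delta(\psi(t),U_t\xi)^2&\le\Delta(\psi,\xi)^2+CE\,|t|\,\|\xi\|_{X^0}.\label{eq:Delta}
\end{align}
\end{lemma}

\begin{proof}
We have $G_\h(t,\xi)=\langle\tilde\psi(t),W(\xi)\tilde\psi(t)\rangle$ with $\tilde\psi(t)=e^{it\Hf/\h}\psi(t)$. This curve is continuous in $Q$ and $\mathscr C^1$ in $Q^*$, and $i\h\partial_t\tilde\psi=e^{it\Hf/\h}\hat K\psi(t)$. Differentiating gives \eqref{eq:duh}. Lemma~\ref{lem:comm} then gives \eqref{eq:lip} on $\cD$, and strong continuity of $W$ extends it to $X^0$. Finally, $\Delta(\psi(t),U_t\xi)^2=2\|\psi\|^2-2\Ree G_\h(t,\xi)$.
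\end{proof}

\subsection{Convergence}

Each term of \eqref{eq:comm} is a scalar product of two vectors, and we take the limit of each vector separately. Given $\psi_\h\wto\mu$, vectors $\varphi_\h$ and a function $S\in L^2(\mu)$, write
\begin{equation}\label{eq:sim}
\varphi_\h\sim S\qquad\text{if}\qquad\inf_{b\in\cT}\Big(\|S-b\|_{L^2(\mu)}+\limsup_\h\|\varphi_\h-\hat b\psi_\h\|\Big)=0 .
\end{equation}
This is strong convergence in varying Hilbert spaces, as in \cite{KS}. The relation is linear, and its other rules are proved in Lemma~\ref{lem:calc}.

\begin{prop}\label{prop:conv}
Suppose that $\psi_\h$ has energy at most $E$ and that $\psi_\h\wto\mu$. Then $\mu$ is carried by $B_R$, with $R$ depending only on $E$, and for $\xi\in\cD$
\[
\frac1\h\langle\psi_\h,[\hat K,W(\xi)]\psi_\h\rangle\longrightarrow\mu\big(e_\xi\,\ell_\xi(F)\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: linear observables.} Let $\xi=(\eta,0,f)\in\cD$. In this step, constants depend on $\xi$ and $E$. By \eqref{eq:field} and \eqref{eq:equiv}, $\|\hat\ell_\xi\varphi\|\le C\|\varphi\|_Q$. For $r>0$, the vector $\varphi_r=(W(r\xi)-1)\psi_\h$ therefore satisfies
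\[
\|\varphi_r\|\le r\|\hat\ell_\xi\psi_\h\|\le Cr,\qquad\|\hat\ell_\xi\varphi_r\|\le2\|\hat\ell_\xi\psi_\h\|\le C .
\]
Lemma~\ref{lem:loc}(ii) improves the second bound to $\limsup_\h\|\hat\ell_\xi\varphi_r\|\le Cr$. By Fatou's lemma,
\[
\limsup_\h\Big\|\frac{\varphi_s}{is}-\hat\ell_\xi\psi_\h\Big\|=\limsup_\h\Big\|\frac1s\int_0^s\hat\ell_\xi\varphi_r\dd r\Big\|\le Cs .
\]
Now $\varphi_s\sim e_{s\xi}-1$. Letting $s\to0$, Lemma~\ref{lem:calc}(ii) gives $\hat\ell_\xi\psi_\h\sim\ell_\xi$. Since $\|[\hat\ell_\xi,\hat b]\|=O(\h)$, Lemma~\ref{lem:calc}(i) gives $\hat\ell_\xi\hat b\psi_\h\sim\ell_\xi b$ for $b\in\cT$. By linearity, for every test function $f$,
\begin{equation}\label{eq:lin}
\hat p_j\hat b\psi_\h\sim p_jb,\qquad\hat a(f)\hat b\psi_\h\sim\langle f,\alpha\rangle b,\qquad\hat\phi(f)\psi_\h\sim2\Ree\langle f,\alpha\rangle .
\end{equation}

\emph{Step 2: the support.} Let $(f_m)$ be an orthonormal basis of $\fH^0$ made of test functions. Since $\dG(w)\le\Hf$, \eqref{eq:equiv} gives
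\[
\sum_j\|\hat p_j\varphi\|^2+\sum_{m\le M}\|\hat a(w^{1/2}f_m)\varphi\|^2\le C\|\varphi\|_Q^2 .
\]
Take $\varphi=\hat b\psi_\h$. Let $\h\to0$, using \eqref{eq:lin} on the left and Lemma~\ref{lem:loc}(ii) on the right, and then let $M\to\infty$. The result is
\[
\mu\big((|p|^2+\|\alpha\|_-^2)\,|b|^2\big)\le CE\,\mu(|b|^2)\qquad\text{for all }b\in\cT .
\]
By (W1), $|p|^2+\|\alpha\|_-^2\le CE$ almost everywhere.

\emph{Step 3: fields evaluated at the particles.} We claim that for bounded continuous $g:\R^{dn}\to\fH_+$,
\begin{equation}\label{eq:fieldlim}
\hat\phi(g(\hat q))\psi_\h\sim2\Ree\langle g(q),\alpha\rangle .
\end{equation}
Choose an orthonormal basis of the real Hilbert space $\fH_+$ made of test functions, and let $g^M(x)$ be the projection of $g(x)$ on its first $M$ vectors. The claim holds for $g^M$ by \eqref{eq:lin} and Lemma~\ref{lem:calc}(iii). By \eqref{eq:field} and Lemma~\ref{lem:calc}(ii), it remains to show that
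\begin{equation}\label{eq:tail}
\lim_{M\to\infty}\limsup_\h\int\|g-g^M\|_+^2\dd\tau_\h=0,\qquad\dd\tau_\h=\|(\Hf+1)^{1/2}\psi_\h(x)\|^2\dd x .
\end{equation}
The measures $\tau_\h$ have mass at most $E$. Lemma~\ref{lem:loc}(ii) with $b=e^{i\zeta\cdot q}-1$ gives
\[
\limsup_\h\int|e^{i\zeta\cdot x}-1|^2\dd\tau_\h\le E\,\mu\big(|e^{i\zeta\cdot q}-1|^2\big),
\]
and the right side tends to $0$ with $\zeta$. Averaging over $|\zeta|\le1/r$ and using Fatou's lemma, we find that $\limsup_\h\tau_\h(|x|>r)\to0$ as $r\to\infty$. The integrand in \eqref{eq:tail} is bounded, and it tends to $0$ locally uniformly by Dini's theorem. This proves \eqref{eq:tail}.

\emph{Step 4: the commutator.} By \eqref{eq:lin} and \eqref{eq:fieldlim}, $\hat v_j\psi_\h\sim v_j$. Let $\xi=(\eta,\zeta,f)\in\cD$. By (G2) and \eqref{eq:A}, the functions of $\hat q$ in \eqref{eq:D} converge uniformly as $\h\to0$, with values in $\fH_+$ or $\R$. So \eqref{eq:field}, \eqref{eq:fieldlim} and Lemma~\ref{lem:calc}(iii) give
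\[
D_0(\xi)\psi_\h\sim-\eta\cdot\nabla V,\qquad D_j(\pm\xi)\psi_\h\sim\pm d_j,\qquad d_j=\zeta_j+\eta\cdot\nabla_qA_j+\Ree\langle f,ig_j\rangle .
\]
Apply Lemma~\ref{lem:calc}(i) to each term of \eqref{eq:comm}, and note that $\sum_jv_jd_j-\eta\cdot\nabla V=\ell_\xi(F)$.
\end{proof}

\subsection{Characteristic equation}

\begin{prop}\label{prop:char}
Suppose that $\psi_\h$ has energy at most $E$ and that $\psi_\h\wto\mu_0$. Then there are measures $\mu_t$ and a subsequence along which $\psi_\h(t)\wto\mu_t$ for all $t\in\R$. The measures $\tilde\mu_t=(U_{-t})_\sharp\mu_t$ are carried by a fixed set $B_R$, depend measurably on $t$, and satisfy
\begin{equation}\label{eq:char}
\tilde\mu_t(e_\xi)=\tilde\mu_0(e_\xi)+i\int_0^t\tilde\mu_s\big(e_\xi\,\ell_\xi(\vartheta(s,\cdot))\big)\dd s,\qquad\xi\in\cD .
\end{equation}
\end{prop}

\begin{proof}
For each $t$, the compactness result of Lemma~\ref{lem:comp} applies to $\psi_\h(t)$ with $\kappa=w$. Indeed, its hypothesis (a) holds because $\dG(w)\le\hat H$, and (b) follows from \eqref{eq:Delta} and (W2). Extract a subsequence along which $G_\h(t,\cdot)$ converges on $\cD$ for all rational $t$. By \eqref{eq:lip} it converges for all $t$, and by Lemma~\ref{lem:comp} each limit is the characteristic function of a measure $\tilde\mu_t$ on $Y$. As $e_{U_t\xi}=e_\xi\circ U_{-t}$, this means that $\psi_\h(t)\wto\mu_t=(U_t)_\sharp\tilde\mu_t$.

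The functions $t\mapsto\tilde\mu_t(e_\xi)$ are continuous, so $\tilde\mu_t$ is measurable in $t$ by the monotone class theorem. Proposition~\ref{prop:conv} gives the support property and the pointwise limit of the integrand in \eqref{eq:duh}. Lemma~\ref{lem:comm} allows dominated convergence, which yields \eqref{eq:char}.
\end{proof}

\section{Proofs of the main results}\label{sec.proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:1}]
Let $R=\|u_0\|_{X^\sigma}+1$ and $T=1/(2C_R)$. The set
\[
\big\{y\in\mathscr C([-T,T],Y):\ \|y(t)\|_{X^\sigma}\le R\text{ for all }t\big\}
\]
is closed in $\mathscr C([-T,T],Y)$. By Lemma~\ref{lem:F}, the right side of \eqref{eq:int} maps this set into itself and is a contraction for the norm $\sup_t\|\cdot\|_Y$. Its fixed point is continuous in $X^\sigma$, because the integrand is continuous in $X^1$. Lemma~\ref{lem:energy} allows us to iterate, which gives a global solution.

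For two solutions of \eqref{eq:int} bounded by some $R$ in $X^\sigma$, Gr\"onwall's inequality gives
\[
\|y(t)-y'(t)\|_Y\le e^{C_R|t|}\|u_0-u_0'\|_Y .
\]
This proves uniqueness. With Lemma~\ref{lem:energy}, it also shows that $y'(s)\to y(s)$ in $Y$ when $u_0'\to u_0$ in $X^\sigma$. Then $\vartheta(s,y'(s))\to\vartheta(s,y(s))$ boundedly in $X^1$, and \eqref{eq:int} gives $y'(t)\to y(t)$ in $X^\sigma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:3}]
\emph{Step 1: bounded energy.} Suppose that $\psi_\h$ has energy at most $E$ and that $\psi_\h\wto\mu$, with $\mu$ carried by $X^\sigma$. We show that $\psi_\h(T)\wto(\Phi_T)_\sharp\mu$. Take $T>0$, the other case being symmetric. Starting from any subsequence, let $\tilde\mu_t$ be given by Proposition~\ref{prop:char}, and put $\tilde\Phi_t=U_{-t}\Phi_t$.

Let $\Sigma\subset X^\sigma$ be compact. The curves $\gamma(t)=\tilde\Phi_t(u_0)$, $u_0\in\Sigma$, are uniformly bounded in $X^\sigma$ on $[0,T]$ by Lemma~\ref{lem:energy}. Since $\dot\gamma=\vartheta(t,\gamma)$, Lemma~\ref{lem:F} shows that they satisfy the hypothesis \eqref{eq:tube} of Lemma~\ref{lem:tube}. Hence
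\[
\mu(\Sigma)\le\tilde\mu_T\big(\tilde\Phi_T(\Sigma)\big).
\]
Given a Borel set $\mathcal B\subset Y$, take the supremum over compact $\Sigma\subset\tilde\Phi_T^{-1}(\mathcal B)$. By inner regularity, $(\tilde\Phi_T)_\sharp\mu(\mathcal B)\le\tilde\mu_T(\mathcal B)$. The two measures have the same total mass, so they are equal. Thus $\mu_T=(\Phi_T)_\sharp\mu$ whatever the subsequence, and the whole sequence converges.

\emph{Step 2: removal of the energy bound.} Let now $\psi_\h$ be unit vectors representing $\varrho_\h$, and let $0<\varepsilon<1$. By \eqref{eq:tight}, there are $E$ and a continuous function $0\le\theta\le1$, vanishing beyond $E$, such that
\[
\psi_\h'=\theta(\hat H)\psi_\h\qquad\text{satisfies}\qquad\limsup_\h\|\psi_\h-\psi_\h'\|\le\varepsilon .
\]
By Lemma~\ref{lem:loc}(i) and (W2),
\[
\limsup_\h\|\hat b\psi_\h'\|^2\le\mu_0(|b|^2),\qquad b\in\cT .
\]
So Lemma~\ref{lem:comp} applies to $\psi'_\h$ with $\kappa=w$, and every subsequence has a further one along which $\psi_\h'\wto\mu'$ for some $\mu'$. The same inequality and (W1) give $\mu'\le\mu_0$. In particular $\mu'$ is carried by $X^\sigma$. Moreover $\mu_0-\mu'$ has mass $1-\lim\|\psi'_\h\|^2\le2\varepsilon$.

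Step 1 applies to $\psi_\h'$, and $\|\psi_\h(t)-\psi_\h'(t)\|$ does not depend on $t$. It follows that
\[
\limsup_\h\big|\langle\psi_\h(t),W(\xi)\psi_\h(t)\rangle-\mu_0(e_\xi\circ\Phi_t)\big|\le4\varepsilon,\qquad\xi\in\cD .
\]
As $\varepsilon$ is arbitrary, $\psi_\h(t)\wto(\Phi_t)_\sharp\mu_0$.

\emph{Step 3: from $\cD$ to $X^0$.} Applying \eqref{eq:Delta} to $\psi_\h'$, we get for all $\xi\in X^0$
\[
\limsup_\h\Delta(\psi_\h(t),U_t\xi)\le4\varepsilon+\|e_\xi-1\|_{L^2(\mu_0)}+\big(CE|t|\,\|\xi\|_{X^0}\big)^{1/2}.
\]
Letting $\xi\to0$ in $X^0$ and then $\varepsilon\to0$ shows that (W3) applies. The convergence therefore extends to all $\xi\in X^0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:2}]
By \eqref{eq:equiv} and the operator monotonicity of $\lambda\mapsto\lambda^\delta$, we have $\hat H^\delta\le C(\hat H^0+1)^\delta$. So \eqref{eq:S} implies \eqref{eq:tight}.

Let $\psi_\h$ represent $\varrho_\h$. We check the hypotheses of Lemma~\ref{lem:comp} with $\kappa=1+\omega^{2\sigma}$. Hypothesis (a) follows from $\dG(\kappa)^\delta\le\hat N^\delta+1+\dG(\omega^{2\sigma})$. For (b), note that \eqref{eq:S} bounds the expectations of $|\hat p|^{2\delta}$ and $|\hat q|^{2\delta}$. Since $|e^{ix}-1|\le2|x|^\delta$, this gives
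\[
\Delta(\psi_\h,(\eta,\zeta,0))\le C(|\eta|^\delta+|\zeta|^\delta)+o(1).
\]
Thus every sequence $\h\to0$ has a subsequence along which $\varrho_\h$ converges to a probability measure on $X^\sigma$. In particular $\mathcal M(\varrho_\h)$ is not empty, and its elements are carried by $X^\sigma$.

If $\mu_0\in\mathcal M(\varrho_\h)$, then $(\Phi_t)_\sharp\mu_0\in\mathcal M(\varrho_\h(t))$ by Theorem~\ref{thm:3}. Conversely, suppose that $\varrho_\h(t)$ converges to $\mu$ along a sequence. Extract a subsequence along which $\varrho_\h$ converges to some $\mu_0$. Theorem~\ref{thm:3} gives $\mu=(\Phi_t)_\sharp\mu_0$.
\end{proof}

\appendix

\section{Measure theoretical techniques}\label{appA}

The next lemma takes the place of the probabilistic representation. We regard $Y$ as a real Hilbert space. Apart from \eqref{eq:tube}, the proof uses only that $\vartheta$ is continuous, and bounded on $[0,T]\times B_R$.

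\begin{lemma}[Tubes]\label{lem:tube}
Let $(\tilde\mu_t)_{0\le t\le T}$ be a measurable family of finite positive measures, carried by $B_R$ and satisfying \eqref{eq:char}. Let $\Gamma$ be a family of $\mathscr C^1$ curves $[0,T]\to Y$ such that, for some $L\geq0$,
\begin{equation}\label{eq:tube}
\|\vartheta(t,u)-\dot\gamma(t)\|_Y\le L\|u-\gamma(t)\|_Y\qquad\text{for all }\gamma\in\Gamma,\ u\in B_R,\ t\in[0,T].
\end{equation}
Put $\Gamma_t=\{\gamma(t):\gamma\in\Gamma\}$. If $\Gamma_0$ and $\Gamma_T$ are compact in $Y$, then $\tilde\mu_0(\Gamma_0)\le\tilde\mu_T(\Gamma_T)$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t+\vartheta\cdot\nabla_u$. We first check that
\begin{equation}\label{eq:liou}
\tilde\mu_T(\Theta(T,\cdot))-\tilde\mu_0(\Theta(0,\cdot))=\int_0^T\tilde\mu_t\big(\mathcal L\Theta(t,\cdot)\big)\dd t
\end{equation}
for every $\Theta\in\mathscr C^1([0,T]\times Y)$ with bounded support and bounded derivatives. By \eqref{eq:char} and the product rule, the identity holds for the functions $a(t)e_\xi(u)$ with $a\in\mathscr C^1$ and $\xi\in\cD$. Choose an orthonormal basis of $Y$ in $\cD$. Its coordinate functionals have the form $\ell_\xi$ with $\xi\in\cD$. Let $P_M$ be the projection on its first $M$ vectors. Then $\Theta(t,P_Mu)$ is a compactly supported $\mathscr C^1$ function of $t$ and $M$ coordinates, so it satisfies \eqref{eq:liou} by mollification and Fourier inversion in these coordinates. As $M\to\infty$, this function and its derivatives converge boundedly and pointwise to those of $\Theta$. This proves \eqref{eq:liou}.

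Given $\varepsilon>0$, choose $\gamma_1,\dots,\gamma_N\in\Gamma$ whose initial points form an $\varepsilon$-net of $\Gamma_0$. Let $c$ be smooth and nondecreasing, with $c=0$ on $(-\infty,1]$ and $c=1$ on $[4,\infty)$. Take
\[
\Theta=1-\prod_{m=1}^Nc(r_m),\qquad r_m(t,u)=\varepsilon^{-2}e^{-2Lt}\|u-\gamma_m(t)\|_Y^2 .
\]
By \eqref{eq:tube}, on $B_R$ we have
\[
\mathcal Lr_m=2\varepsilon^{-2}e^{-2Lt}\big(\langle u-\gamma_m,\vartheta-\dot\gamma_m\rangle_Y-L\|u-\gamma_m\|_Y^2\big)\le0,
\]
and so $\mathcal L\Theta\ge0$ there. Moreover $0\le\Theta\le1$, $\Theta(0,\cdot)=1$ on $\Gamma_0$, and $\Theta(T,\cdot)$ vanishes at distance more than $2\varepsilon e^{LT}$ from $\Gamma_T$. Hence \eqref{eq:liou} gives
\[
\tilde\mu_0(\Gamma_0)\le\tilde\mu_T\big(\{u:\operatorname{dist}_Y(u,\Gamma_T)\le2\varepsilon e^{LT}\}\big).
\]
Letting $\varepsilon\to0$ concludes the proof.
\end{proof}

\section{Semiclassical calculus}\label{appB}

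This appendix uses (W1)--(W3) and nothing about the dynamics. The first lemma is a version of the existence theorem for Wigner measures \cite{AN08,Falconi}. Its proof relies on the Minlos--Sazonov theorem \cite[Chapter VI]{Partha}, in the following form. Let $G$ be a continuous function of positive type on a separable real Hilbert space. Suppose that for each $\varepsilon>0$ there is a trace class operator $T\ge0$ with $\Ree(G(0)-G(\xi))\le\varepsilon+\langle\xi,T\xi\rangle$ for all $\xi$. Then $G$ is the characteristic function of a finite positive Borel measure on the dual space.

\begin{lemma}\label{lem:comp}
Let $(\kappa,Z)$ be either $(w,Y)$ or $(1+\omega^{2\sigma},X^\sigma)$. Suppose that $\|\psi_\h\|\le1$ and that:
\begin{itemize}
\item[(a)] $\|\dG(\kappa)^{\delta/2}\psi_\h\|$ is bounded for some $\delta>0$.
\item[(b)] $\limsup_\h\Delta(\psi_\h,(z,0))\to0$ as $z\to0$ in $\R^{2dn}$.
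\end{itemize}
Then there are a subsequence and a finite measure $\mu$ on $Z$ such that $\langle\psi_\h,W(\xi)\psi_\h\rangle\to\mu(e_\xi)$ for all $\xi=(z,f)\in X^0$ with $\kappa^{-1/2}f\in\fH^0$.
\end{lemma}

\begin{proof}
Write $f'=\kappa^{-1/2}f$. The $\xi$'s in the statement form a dense subspace of the dual $Z^*$, which we norm by $(|z|^2+\|f'\|^2)^{1/2}$. Fix $\varepsilon>0$. By (a), for $R$ large the vector $\varphi_\h=\mathbf 1_{[0,R]}(\dG(\kappa))\psi_\h$ is within $\varepsilon$ of $\psi_\h$. By (b) and the bound $\Delta\le2$, for $R$ large we also have $\limsup_\h\Delta(\psi_\h,(z,0))\le\varepsilon+R|z|$ for all $z$.

The identity $\langle f',T_\h f'\rangle=\|\hat a(f)\varphi_\h\|^2$ defines an operator $T_\h\ge0$ on $\fH^0$, with trace $\langle\varphi_\h,\dG(\kappa)\varphi_\h\rangle\le R$. Since
\[
\Delta(\varphi_\h,(0,f))\le\tfrac12\|\hat\phi(f)\varphi_\h\|\le\|\hat a(f)\varphi_\h\|+\sqrt\h\,\|f\|,
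\]
we obtain
\begin{equation}\label{eq:saz}
\Delta(\psi_\h,\xi)\le3\varepsilon+R|z|+\langle f',T_\h f'\rangle^{1/2}+o(1).
\end{equation}
As $T_\h\le R$ and $\varepsilon$ is arbitrary, (W3) applies for the norm of $Z^*$. After a diagonal extraction on a countable dense set, $\langle\psi_\h,W(\xi)\psi_\h\rangle$ converges to a function $G(\xi)$, which extends continuously to $Z^*$. It is of positive type by \eqref{eq:weyl}.

For each $\varepsilon$, let $T$ be a weak limit point of $(T_\h)$ along this subsequence. Then $T\ge0$ and $\Tr T\le R$, and \eqref{eq:saz} gives
\[
2\Ree(G(0)-G(\xi))=\lim_\h\Delta(\psi_\h,\xi)^2\le27\varepsilon^2+3R^2|z|^2+3\langle f',Tf'\rangle .
\]
The bound extends to $Z^*$ by continuity, and the Minlos--Sazonov theorem applies.
\end{proof}

\begin{lemma}\label{lem:calc}
Let $\psi_\h\wto\mu$. The relation \eqref{eq:sim} has the following properties.
\begin{itemize}
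\item[(i)] If $\varphi_\h\sim S$ and $\varphi'_\h\sim S'$, then $\hat b\varphi_\h\sim bS$ and $\langle\varphi'_\h,\hat b\varphi_\h\rangle\to\mu(\overline{S'}\,bS)$ for $b\in\cT$.
\item[(ii)] Suppose that $\varphi_\h^M\sim S_M$, that $S_M\to S$ almost everywhere, and that $\limsup_\h\|\varphi_\h-\varphi_\h^M\|\to0$ as $M\to\infty$. Then $S\in L^2(\mu)$ and $\varphi_\h\sim S$.
\item[(iii)] If $\varphi_\h\sim S$ and $c$ is bounded and continuous on $\R^{dn}$, then $c(\hat q)\varphi_\h\sim c(q)S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For vectors of the form $\hat c\psi_\h$ with $c\in\cT$, this follows from \eqref{eq:weyl} and (W2). The general case follows by approximation, since $\|\hat b\|$ is bounded uniformly in $\h$.

(ii) By (i), $\|S_M-S_{M'}\|_{L^2(\mu)}=\lim_\h\|\varphi_\h^M-\varphi_\h^{M'}\|$. So $(S_M)$ is a Cauchy sequence, and $S_M\to S$ in $L^2(\mu)$. The triangle inequality gives \eqref{eq:sim}.

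(iii) Let $\tau$ be the image of $|S|^2\mu$ under $u\mapsto q$. By (i), the Fourier transforms of the measures $\|\varphi_\h(x)\|^2\dd x$ converge to that of $\tau$. By L\'evy's continuity theorem, these measures converge to $\tau$ against bounded continuous functions. Choose trigonometric polynomials $c_M$ on $\R^{dn}$ which tend to $c$ in $L^2(\tau)$ and $\tau$-almost everywhere. Then $c_M(\hat q)\varphi_\h\sim c_M(q)S$ by (i), and
\[
\lim_\h\|(c-c_M)(\hat q)\varphi_\h\|=\|c-c_M\|_{L^2(\tau)}.
\]
The claim follows from (ii).
\end{proof}

\end{document}
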